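\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\e{\epsilon}
\def\s{\mathcal{S}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\one{\mathbf{1}}
\def\ub{\mathscr{U}^{\e}}
\def\K{\mathcal{K}}
\def\res{\mathcal{R}}
\newcommand{\nm}[1]{\left\Vert#1\right\Vert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\step}[2]{\medskip\noindent Step #1: \emph{#2}}

\begin{document}
\title{Asymptotic Analysis of Transport Equation in Random Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the diffusion approximation, together with its Knudsen layer, for
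steady transport with in-flow data in a Lipschitz domain filled with a
stationary ergodic medium. The medium varies on the scale of the mean free path
and may contain voids. No mixing rate is assumed: the cross section and the
free path only need finite means. We solve the Milne problem in such a medium,
show that its end state is deterministic, and prove that the Hopf--Bronstein
relation holds exactly in mean square. This identity gives an example in an
annulus where the classical Milne problem predicts the wrong interior solution
at leading order.
\end{abstract}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Problem Formulation}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain, convex or
not, with outward normal $n$. Let $\s$ be the unit sphere, with normalized
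measure $dw$. We study the limit of small Knudsen number $\e$ in
\begin{equation}\label{transport}
\left\{\begin{array}{rcll}
\e w\cdot\nabla_xu^\e+\mathcal L_{x/\e}u^\e&=&0&\text{in }\Omega\times\s,\\
u^\e&=&g(x,w,\tau_{x/\e}\omega)&\text{on }
\Gamma^-=\{x\in\partial\Omega,\ w\cdot n(x)<0\},
\end{array}\right.
\end{equation}
where
\[
\mathcal L_yu(w)=\int_\s k(\tau_y\omega,w,w')\big(u(w)-u(w')\big)\,dw'.
\]
The medium $\omega$ belongs to a standard probability space $(\Xi,\PP)$, on
which $(\tau_y)_{y\in\R^d}$ is a measurable, measure preserving and ergodic
action. Deterministic data $g(x,w)$ are the main case of interest. Put
$m=dw\otimes\PP$. Throughout, we assume that there are a function
$\sigma(\omega)\geq0$ and a constant $\Lambda\geq1$ such that
\begin{gather}
\sigma\leq k\leq\Lambda\sigma,\qquad
k(\omega,w,w')=k(\omega,w',w)=k(\omega,-w,-w'),\tag{H1}\\
\E\sigma<\infty,\qquad\int\ell\,dm<\infty,\qquad\text{where}\quad
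\ell(w,\omega)=\int_0^\infty\exp\Big(-\int_0^t\sigma(\tau_{-sw}\omega)\,ds\Big)dt.
\tag{H2}
\end{gather}
Isotropic scattering is the case $k=\sigma$. Then
$\mathcal Lu=\sigma(u-\bar u)$ with $\bar u=\int_\s u\,dw$, and $\ell$ is the
mean distance to the next collision.

The cross section $\sigma$ may be unbounded, and may vanish on most of the
space. For instance, (H2) holds for every integrable $\sigma\not\equiv0$ with
finite range of dependence, such as a Poisson cloud of scattering balls in
vacuum. It also holds for every integrable $\sigma$ with a positive lower
bound.

Formally, $u^\e$ is the sum of an interior solution $U$ and a Knudsen layer.
The layer and the boundary value of $U$ should come from the Milne problem
\begin{equation}\label{Milne}
\left\{\begin{array}{rcll}
w\cdot\nabla_yf+\mathcal L_yf&=&0&\text{for }y\cdot n<0,\\
f&=&h(w,\tau_y\omega)&\text{for }y\cdot n=0,\ w\cdot n<0.
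\end{array}\right.
\end{equation}
We prove that this picture is correct.

\subsection{Background and Idea}

The memoir of Bensoussan, Lions and Papanicolaou \cite{BLP} has two themes,
boundary layers and homogenization, which have since developed mostly apart.

For media without microstructure, the diffusive limit goes back to
\cite{BLP,BSS}. Wu and Guo \cite{WG} in a disk, and Wu, Yang and Guo
\cite{WYG} in an annulus, showed that the flat Milne layer is not accurate in
$L^\infty$ near the grazing set, and repaired it by a geometric correction.
Later work covers convex domains in $L^\infty$ \cite{Wu}, smooth non-convex
domains in $L^2$ \cite{GW}, and polygons \cite{OW}. In these results the
half-space problem has one space variable and its solution converges
exponentially.

For periodic media, the interior limit is well understood \cite{BLP,AB,GoM},
and Bal \cite{Bal} analyzed the boundary layer in a cube. Dumas and Golse
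\cite{DG} homogenized transport in random media at fixed Knudsen number. Bardos
and Hutridurga \cite{BH} obtained diffusive limits without periodicity, in one
dimension or under a smallness condition. Fixed voids away from the boundary
are treated in \cite{BBGS}. The elliptic analogue of our question is the
oscillating Dirichlet problem. It was solved in periodic media by
G\'erard-Varet and Masmoudi \cite{GVM}, and studied in random settings under
quantitative decorrelation assumptions in \cite{FKS,BFJR}. We know of no
earlier work that determines the boundary condition of the limit of
\eqref{transport} in a random medium, even one with finite range of dependence.

The difficulty is that homogenization in the interior does not determine this
condition. It shows where a backward characteristic reaches $\partial\Omega$,
up to $o(1)$. We also need its velocity there, which depends on the medium
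within distance $O(\e)$. Small errors on each of the $|\ln\e|$ intermediate
scales might accumulate, and concentrate the exit points on a vanishing
fraction of the boundary where the medium is atypical. Ergodicity gives no rate
with which to sum these errors. Because of the voids, we cannot use a Harnack
inequality either.

We exclude this concentration in one step, in Theorem \ref{remainder}. Along a
path, add up the conditional probabilities of leaving the domain during the
next flight. Until the exit, this accumulated hazard has mean at most one, so
little is lost by capping it at a large value $K$. By reciprocity, the square
of the capped density counts single paths with a marked point. By stationarity,
we may then average over translates of the boundary. For a fixed path the
hazard is monotone under this translation, so the average is the integral of
its derivative, which the cap bounds.

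The probabilistic representation is that of \cite{BLP}, and the interior limit
rests on the theory of reversible chains \cite{KV,DFGW}. Sliding the boundary
is an old idea, found in Hadamard's variational formula and in the invariance
principles of radiative transfer \cite{Ch}. In Section \ref{HB section} we
split a path at its maximum, as in Sparre Andersen's fluctuation theory. The
link between that theory and radiative transfer in homogeneous media is due to
Frisch and Frisch \cite{FF}.

\subsection{Main Results}

Call a unit vector $n$ \emph{ergodic} if $(\tau_y)_{y\perp n}$ is ergodic. In a
mixing medium every direction is ergodic. In general, all but countably many
are: mean zero functions invariant under two different hyperplanes are
orthogonal, and $L^2(\PP)$ is separable.

\begin{theorem}[Milne problem]\label{main 1}
For each ergodic $n$ there is a probability density $W_n\in L^1(m)$, vanishing
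for $w\cdot n\geq0$, with the following property. For every
$h\in L^\infty(m)$, the problem \eqref{Milne} has almost surely a unique
bounded solution, and
\[
\lim_{y\cdot n\to-\infty}\E\int_\s|f(y,w)-\br{h}_n|\,dw=0,
\qquad\br{h}_n:=\int hW_n\,dm.
\]
\end{theorem}

The ergodicity of $n$ is necessary, since a tangentially invariant $h(\omega)$
is its own solution. The condition on $\ell$ cannot be weakened to
$\int\ell^p\,dm<\infty$ for all $p<1$; see Remark \ref{sharp}.

For $x_0\in\partial\Omega$, let $f_{x_0}$ solve \eqref{Milne} with $n=n(x_0)$
and $h=g(x_0,\cdot,\cdot)$, and set
\[
g^*(x_0)=\br{g(x_0,\cdot,\cdot)}_{n(x_0)}.
\]
A \emph{chart} consists of orthonormal coordinates, a Lipschitz function $\Phi$
on $\R^{d-1}$, an open ball $B\subset\R^{d-1}$ and a number $t_0>0$. With
$[x',s]=(x',\Phi(x')+s)$, we require that $\Omega$ coincide with
$\{x_d>\Phi(x')\}$ near $\{[x',s]:x'\in\bar B,\ 0\leq s\leq t_0\}$. In a chart,
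for $x=[x',s]$ and $x_0=[x',0]$, define the boundary layer and the mean over a
strip of width $t$ by
\[
\ub(x,w,\omega)=f_{x_0}\Big(\frac{x-x_0}{\e},w,\tau_{x_0/\e}\omega\Big)-g^*(x_0),
\qquad
\nm{v}_{(t)}=\frac1t\int_0^t\!\int_B\E\int_\s|v([x',s],w)|\,dw\,dx'\,ds.
\]

\begin{theorem}[Diffusive limit]\label{main 2}
There is a positive definite matrix $A$, depending only on the medium, with the
following property. Assume that $n(x)$ is ergodic for almost every
$x\in\partial\Omega$, and that $g$ is bounded and measurable. Let $U$ be the
bounded solution of
\begin{equation}\label{interior}
\nabla\cdot(A\nabla U)=0\ \text{ in }\Omega,\qquad U=g^*\ \text{ on }\partial\Omega,
\end{equation}
the boundary value being a nontangential limit almost everywhere. Then
\eqref{transport} has almost surely a unique bounded solution, and
\begin{equation}\label{limit 1}
\lim_{\e\to0}\E\int_\Omega\int_\s|u^\e-U|^p\,dw\,dx=0\qquad(1\leq p<\infty).
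\end{equation}
Moreover, in every chart,
\begin{equation}\label{limit 2}
\lim_{\e\to0}\ \sup_{\e\leq t\leq t_0}\nm{u^\e-U-\ub}_{(t)}=0.
\end{equation}
\end{theorem}

The hypothesis on the normals holds for every ergodic medium if $\Omega$ is an
annulus or is strictly convex, and for every Lipschitz domain if the medium is
mixing. For $t\sim\e$ the layer has size one in $\nm{\cdot}_{(t)}$, so
\eqref{limit 2} does resolve it. The convergence is in the mean, and we claim
no rate.

The weight $W_n$ is not explicit, but it satisfies an exact identity.

\begin{theorem}[Hopf--Bronstein relation]\label{main 3}
If the scattering is isotropic and $n$ is ergodic, then
\begin{equation}\label{HB}
\E\bigg[\sigma\Big(\int_\s\frac{W_n}{|w\cdot n|}\,dw\Big)^2\bigg]=\frac1{n\cdot An}.
\end{equation}
\end{theorem}

For $\sigma=1$ and $d=3$, the law of $\mu=|w\cdot n|$ under $W_n$ is
$\frac{\sqrt3}{2}\mu H(\mu)\,d\mu$, where $H$ is Chandrasekhar's function. In
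that case \eqref{HB} is equivalent to the classical value $q(0)=1/\sqrt3$ of
Hopf's function \cite{Hopf,Ch}.

\begin{corollary}\label{main 4}
Let $\Omega=\{R_-<|x|<R_+\}\subset\R^2$ and $\delta>0$. There are a periodic
isotropic medium with $0<\inf\sigma\leq\sup\sigma\leq1$ and a smooth datum
$0\leq g(w)\leq1$ such that
\[
\frac1{|\Omega|}\int_\Omega U\,dx\geq1-\delta,\qquad\sup_\Omega U^{\rm cl}\leq\delta.
\]
Here $U^{\rm cl}$ solves \eqref{interior} with $g^*$ replaced by the end state
of the classical, homogeneous Milne problem.
\end{corollary}

Thus one cannot homogenize first and compute the Knudsen layer afterwards. The
counterexamples in \cite{WG,WYG} occur near the grazing set, whereas this error
is seen in the interior.

\subsection{Notation and Structure}

We write $\sigma(y)$ for $\sigma(\tau_y\omega)$, and similarly for other
functions on $\Xi$. The norm of $L^1(m)$ is $\nm{\cdot}_1$. Constants $C$ and
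$c$ never depend on $\e$. ``Harmonic'' refers to the operator
$\nabla\cdot A\nabla$.

Section 2 introduces the characteristics and treats the interior. Section 3
contains the key estimate. Theorems \ref{main 1} and \ref{main 3} are proved in
Section 4, and Theorem \ref{main 2} and Corollary \ref{main 4} in Section 5.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic Analysis}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Characteristics}

We use the stretched variable $y=x/\e$. For fixed $\omega$, let $(X_t,V_t)$ be
the Markov process with $\dot X=-V$ in which $V$ jumps to $w'$ at rate
$k(X,V,w')\,dw'$. Split $k=\sigma+(k-\sigma)$ and call the jumps produced by
the first term \emph{resets}. After a reset the velocity is uniform. Let $\res$
be the set of reset times and $t_*$ the first of them.

We write $E_{y,w}$ for the expectation in a fixed medium, and
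$E_y=\int E_{y,w}\,dw$. The \emph{state} is $Z_t=(V_t,\tau_{X_t}\omega)$. The
symbols $\bE$ and $\bE_\sigma$ include the average over the medium, with
$X_0=0$ and with $Z_0$ distributed according to $m$ and $\sigma m/\E\sigma$
respectively. The corresponding probabilities are $P_{y,w}$, $P_y$, $\bP$ and
$\bP_\sigma$.

A path on $[0,t]$ with $j$ jumps is described by its starting point, its
velocities, the durations of its straight pieces, and the types of its jumps.
In these variables its density is
\begin{equation}\label{density}
\exp\Big(-\int_0^t\!\int_\s k(X_s,V_s,w')\,dw'\,ds\Big)\prod_{i=1}^jk_i,
\end{equation}
where $k_i$ is the value of $\sigma$ or of $k-\sigma$ at the $i$-th jump. By
(H1), this density is unchanged by the reversal
$(\hat X_s,\hat V_s)=(X_{t-s},-V_{t-s})$. For fixed velocities and durations,
$X_0\mapsto X_t$ is a translation. Hence, for path functionals $F\geq0$,
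\begin{equation}\label{reversal}
\iint E_{y,w}F(X_{[0,t]})\,dw\,dy=\iint E_{y,w}F(\hat X_{[0,t]})\,dw\,dy.
\end{equation}
Translations also preserve $\PP$. So \eqref{reversal} has a stationary form, in
which $\int dy$ is replaced by $\E$, and the path and the medium are seen from
the initial point.

At first these identities concern paths with finitely many jumps. They show
that the law of $Z_t$ is at most $m$, so the mean number of jumps before time
$t$ is at most $\Lambda t\E\sigma$. Thus there is no explosion, and both
$dy\,dw$ and $m$ are invariant. For the same reason, the state at the $j$-th
jump, or at the exit from a deterministic domain, has a law absolutely
continuous with respect to $m$. We may therefore ignore $m$-null sets.

Resets occur at rate $\sigma$, so \eqref{reversal} gives the following
identity, which also has a stationary form:
\begin{equation}\label{reset}
\iint E_{y,w}\sum_{s\in\res}F(X_{[0,s)})\,dw\,dy
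=\int\sigma(a)E_a\int_0^\infty F(\hat X_{[0,s]})\,ds\,da.
\end{equation}
For a Lipschitz domain $D$, let $t_b=\inf\{t>0:X_t\notin D\}$. Then
\begin{equation}\label{exit}
\iint_{D\times\s}E_{y,w}\big[F(X_{[0,t_b]});t_b<\infty\big]\,dw\,dy
=\int_{\Gamma^-}E_{y,-w}\int_0^{t_b}F(\hat X_{[0,s]})\,ds\ |w\cdot n|\,dS\,dw.
\end{equation}
To see this, write the last vertex of the path as $y+tw$ with
$y\in\partial D$. The Jacobian is $|w\cdot n|$, and by the area formula almost
every ray meets $\partial D$ only transversally.

\begin{lemma}\label{flights}
The measure $\nu=\int\sigma(a)P_a(X_{[0,t_*]}\in\cdot)\,da$ on flights is
invariant under reversal, and so is its stationary form. With
$\ell_*(w,\omega)=E_{0,w}t_*$,
\begin{equation}\label{moments}
\E\sigma\ \bE_\sigma t_*=1,\qquad\E\sigma\ \bE_\sigma t_*^2=2\int\ell_*\,dm<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Add collisions which leave $V$ unchanged, so that the total collision rate is
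$\Lambda\sigma$. Since $\ell<\infty$, there are infinitely many collisions.
Each is a reset with probability $1/\Lambda$, independently of the past, so
$t_*<\infty$. For the symmetry of $\nu$, multiply $F$ in \eqref{reversal} by
$\sigma(X_0)\sigma(X_t)\one_{\{\text{no reset}\}}$ and integrate in $t$. The
stationary form of \eqref{reset} gives
$\bE\chi(t_*)=\E\sigma\,\bE_\sigma\int_0^{t_*}\chi(s)\,ds$. The choices
$\chi=1$ and $\chi=s$ give the equalities in \eqref{moments}.

Apply these facts to the isotropic medium $\Lambda\sigma$. The motion from one
collision to the next preserves $\sigma m$, and the second moment of its
duration is at most $2\int\ell\,dm/(\Lambda\E\sigma)$. A collision that is not
a reset acts on $V$ by a symmetric Markov kernel, so it also preserves
$\sigma m$. Minkowski's inequality now gives
$(\bE_\sigma t_*^2)^{1/2}\leq C\sum_{j\geq0}(1-1/\Lambda)^{j/2}<\infty$.
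\end{proof}

\subsection{Diffusion Matrix}

We use the following theorem of Kipnis and Varadhan \cite{KV}, in the form for
antisymmetric functionals \cite{DFGW,Go}. Let $(\omega_j,\xi_j)$ be a
stationary Markov chain whose transition law depends only on $\omega_j$.
Suppose that $(\omega_j)$ is ergodic, that $\xi_1\in\R^d$ is square integrable,
and that $(\omega_0,\xi_1,\omega_1)$ has the same law as
$(\omega_1,-\xi_1,\omega_0)$. Then $\xi_1+\dots+\xi_j=\mathcal M_j+r_j$, where
$N^{-1/2}\max_{j\leq N}|r_j|\to0$ in probability, and $\mathcal M$ is a
martingale with stationary ergodic increments of covariance $Q$, with
\begin{equation}\label{variational}
e\cdot Qe=\inf_{\chi\in L^2}E\big(e\cdot\xi_1+\chi(\omega_1)-\chi(\omega_0)\big)^2.
\end{equation}

\begin{lemma}\label{IP}
There is a positive definite $A$ with the following property. Let $Y$ be the
Brownian motion with generator $\nabla\cdot A\nabla$. On each bounded time
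interval, the bounded Lipschitz distance between the $P_{0,w}$-law of
$(L^{-1}X_{L^2t})$ and the law of $Y$ tends to zero in $L^1(m)$ as
$L\to\infty$.
\end{lemma}

\begin{proof}
Let $\omega_j$ be the medium seen from the $j$-th reset and $\xi_j$ the
displacement in the $j$-th flight. Under $\bP_\sigma$, Lemma \ref{flights}
gives stationarity, symmetry and square integrability. Straight flights have
positive density between almost all pairs of points of $\{\sigma>0\}$. So a
bounded invariant function $\chi$ satisfies
$\sigma(0)\sigma(y)(\chi(0)-\chi(y))=0$ almost everywhere. Averaging in $y$
shows that $\chi$ is constant on $\{\sigma>0\}$. Thus the chain is ergodic.

The martingale functional central limit theorem applies to $\mathcal M$ for
almost every $\omega_0$. By \eqref{moments}, the $N$-th reset time is
$N/\E\sigma+o(N)$, and the longest of the first $N$ flights is $o(\sqrt N)$.
This gives the convergence, with $2A=(\E\sigma)Q$, for the path that follows a
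reset. Under $\bP$, the law of the medium at the first reset is absolutely
continuous with respect to $\sigma\PP$, so the stated convergence follows.

It remains to show $Q>0$. Let $\bE'$ denote $\bE_\sigma$ for the isotropic
medium $\Lambda\sigma$. By \eqref{density}, the law of a flight in that medium
is at most $\Lambda$ times ours. Under $\bE'$ we have $\xi_1=-t_*V_0$, and
$V_0$ is uniform and independent of $\omega_0$. By reversal it is also
independent of $\omega_1$. Hence, for $|e|=1$ and every $\chi$, \eqref{reset}
gives
\[
-\bE'\big[(e\cdot V_0)\big(e\cdot\xi_1+\chi(\omega_1)-\chi(\omega_0)\big)\big]
=\bE'\big[(e\cdot V_0)^2t_*\big]=\frac1{d\Lambda\E\sigma}.
\]
Cauchy's inequality bounds \eqref{variational} from below.
\end{proof}

A \emph{graph domain} is a set $D=\{\psi>0\}$, where $\psi(y)=y_d-\Phi(y')$ and
$|\nabla\Phi|\leq M$.

\begin{lemma}\label{local}
There is a function $\vartheta(\Theta)$, tending to zero as $\Theta\to\infty$
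and depending on $\Phi$ only through $M$, such that for $L\geq1$ and
$0<\psi(y)\leq L$,
\[
\E P_y\Big(t_b>\Theta L^2\ \text{ or }\ \sup_{s\leq t_b}|X_s-y|>\Theta L\Big)
\leq\vartheta(\Theta).
\]
\end{lemma}

\begin{proof}
Put $R=\sqrt\Theta L$. The event does not occur if the path
$(X_{R^2s}-y)/R$, $s\leq1$, enters $\{x_d+M|x'|<-\Theta^{-1/2}\}$ and stays in
the ball of radius $\sqrt\Theta$. Since $R\geq\sqrt\Theta$, the law of this
path tends to that of $Y$, uniformly in $L$ and $y$. Almost surely, $Y$ enters
the open cone $\{x_d+M|x'|<0\}$ before time one.
\end{proof}

In particular $t_b<\infty$ almost surely, in graph domains and in bounded
domains. Solutions of $w\cdot\nabla_yu+\mathcal L_yu=0$ are understood to be
absolutely continuous along almost every line. Iterating Duhamel's formula
shows that a bounded solution is a martingale along the process until $t_b$.
Consequently, the unique bounded solution with bounded in-flow $G$ is
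\begin{equation}\label{representation}
u(y,w)=E_{y,w}\,G(X_{t_b},V_{t_b}).
\end{equation}
This proves the existence and uniqueness statements in Theorems \ref{main 1}
and \ref{main 2}. We always use this version of the solution.

\subsection{Interior Limit}

Fix a smooth probability density $\theta$ supported in the unit ball and
depending only on $x\cdot A^{-1}x$. Put $\theta_r=r^{-d}\theta(\cdot/r)$, so
that $\theta_r*F=F$ for harmonic $F$.

\begin{lemma}\label{compact}
Let $u^\e$ be random solutions of the equation in \eqref{transport} on an open
set $O$, with $|u^\e|\leq1$. Let $\K\subset O$ be compact. Then:
\begin{enumerate}
\item[(a)] $\int_\K\int_\s(\E|w\cdot\nabla_xu^\e|)^2\,dw\,dx\leq C$.
\item[(b)] Regard $\bar u^\e$ as a random element of the unit ball of
$L^\infty(O)$, which is compact and metrizable in the weak-$*$ topology. As
$\e\to0$, every limit in law is almost surely harmonic.
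\item[(c)] $\E\nm{u^\e-\theta_r*\bar u^\e}_{L^1(\K\times\s)}\to0$ for each
$0<r<\operatorname{dist}(\K,\partial O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $u^\e$ by zero outside $O$.

\step{1}{Energy estimate.}
We work in the stretched variable, write $u$ for the solution, and take
$\zeta(y)=\zeta_0(\e y)$ with $\zeta_0\in C_c^\infty(O)$. Subscripts $a$ and
$b$ denote values at the two ends of a flight. For
$a\in\operatorname{supp}\zeta$,
\begin{equation}\label{one flight}
|u(a,w)-E_{a,w}\bar u(X_{t_*})|\leq2P_{a,w}(t_*\geq c/\e).
\end{equation}
By \eqref{moments}, both $\E\int\zeta_a^2\one_{\{t_*\geq c/\e\}}\,d\nu$ and
$\E\int(\zeta_a-\zeta_b)^2\,d\nu$ are $O(\e^{2-d})$. The symmetry of $\nu$
gives
\[
2\int\zeta_a^2\bar u_a(\bar u_a-\bar u_b)\,d\nu
=\int\big[(\zeta_a\bar u_a-\zeta_b\bar u_b)^2-\bar u_a\bar u_b(\zeta_a-\zeta_b)^2\big]\,d\nu.
\]
The mean of the left side is $O(\e^{2-d})$ by \eqref{one flight}. Hence
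$\E\int\zeta_a^2(\bar u_a-\bar u_b)^2\,d\nu\leq C\e^{2-d}$. Using
\eqref{one flight} again and returning to $x$, we get
\begin{equation}\label{energy}
\E\int_\K\int_\s\sigma(x/\e)|u^\e-\bar u^\e|^2\,dw\,dx\leq C\e^2.
\end{equation}
Since $|\mathcal Lu|\leq\Lambda\sigma\big(|u-\bar u|+\overline{|u-\bar u|}\big)$
and $\E\sigma<\infty$, Cauchy's inequality gives (a).

\step{2}{Isotropy, also in the voids.}
For $x\in\K$ put $v^\e(y,w)=u^\e(x+\e y,w,\tau_{-x/\e}\omega)$. By
\eqref{energy}, for every $R$,
\[
\int_\K\E\iint_{|y|<R}\big(\sigma(y)|v^\e-\bar v^\e|+|w\cdot\nabla_yv^\e|\big)
\,dw\,dy\,dx\to0.
\]
So every sequence $\e\to0$ has a subsequence along which two things hold for
almost every $(x,\omega)$. First, $v^\e-\bar v^\e\to0$ almost everywhere on
$\{\sigma>0\}\times\s$. Second, the oscillation of $v^\e$ tends to zero on
bounded segments of almost every line.

For almost all $a,b\in\{\sigma>0\}$, the line through $a$ and $b$ then gives
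$\bar v^\e(a)-\bar v^\e(b)\to0$. Fix a typical $a$. Since $\ell<\infty$, almost
every line meets $\{\sigma>0\}$ in a set of positive length, so
$v^\e-\bar v^\e(a)\to0$ almost everywhere. By dominated convergence, and since
$\K$ is arbitrary, $\E\nm{u^\e-\bar u^\e}_{L^1(\K\times\s)}\to0$.

Together with (a), this yields
$\E\int_\K\int_\s|\bar u^\e(x+sw)-\bar u^\e(x)|\leq Cs+o(1)$ for small $s$.
Integrating in polar coordinates, we find for small $r$ that
\begin{equation}\label{mollify}
\limsup_{\e\to0}\E\nm{u^\e-\theta_r*\bar u^\e}_{L^1(\K\times\s)}\leq Cr.
\end{equation}

\step{3}{The limit equation.}
Let $\varphi\in C_c^\infty(O)$, let $\K$ be a compact neighborhood of its
support, and let $\mathcal P_s$ be the semigroup of $Y$. In
$\iint\varphi u^\e$, use the martingale property up to time $s/\e^2$. By Lemma
\ref{IP}, the paths for which $\e X$ leaves $\K$ contribute at most
$Ce^{-c/s}+o(1)$ in the mean. At the end point of the other paths, replace
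$u^\e$ by $\theta_r*\bar u^\e$. This costs at most $Cr+o(1)$, by
\eqref{mollify} and the invariance of $dx\,dw$. The new function is uniformly
Lipschitz, so Lemma \ref{IP} lets us replace the process by $Y$. Letting
$\e\to0$ and then $r\to0$ gives
\[
\limsup_{\e\to0}\E\Big|\int\bar u^\e(\mathcal P_s\varphi-\varphi)\,dx\Big|\leq Ce^{-c/s}.
\]
Divide by $s$ and let $s\to0$. We obtain
$\E|\int\bar u^\e\,\nabla\cdot A\nabla\varphi|\to0$, which implies (b).

Finally, $F\mapsto\nm{(\theta_r-\theta_{r'})*F}_{L^1(\K)}$ is weak-$*$
continuous and vanishes on harmonic functions. So (c) follows from (b) and from
\eqref{mollify} with $r'\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remainder Estimate}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our remainders will have in-flow data that are bounded, but small only in
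measure. The next theorem shows that they stay small at every distance from the
boundary.

\begin{theorem}\label{remainder}
There is a bounded nondecreasing function $\varpi$, with $\varpi(0+)=0$ and
depending on $\Phi$ only through $M$, with the following property. Let $D$ be a
graph domain and $B\subset\R^{d-1}$ a ball. Let $G(y',w,\omega)$ satisfy
$|G|\leq1$ and vanish for $y'\notin B$. Then the solution $u$ in $D$ with
in-flow $G(y',w,\tau_y\omega)$ satisfies, for all $L\geq1$,
\begin{equation}\label{remainder estimate}
\frac1{L|B|}\int_{\{y'\in B,\ 0<\psi<L\}}\E\int_\s|u|\,dw\,dy
\leq\varpi\Big(\frac1{|B|}\int_B\nm{G(y')}_1\,dy'\Big).
\end{equation}
\end{theorem}

\begin{proof}
We may assume $G\geq0$. Fix $K,\Theta\geq1$ and put $t_1=\Theta L^2$.

\step{1}{The hazard.}
Let $\underline\psi=\min_{[0,t_*]}\psi(X)$. For $a\in\R^d$ and $z\in\R$, define
\[
\kappa_z(a)=P_a(\underline\psi\leq z),\qquad
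\gamma_z(a)=E_a\bigg[\frac{\one_{\{\underline\psi\leq z<\psi(a)\}}}{(1+M)t_*}\bigg],
\qquad N_z(t)=\sum_{s\in\res\cap(0,t)}\kappa_z(X_s).
\]
The path is not stopped at $\partial D$ in these definitions. Since
$\psi(a)-\underline\psi\leq(1+M)t_*$,
\begin{equation}\label{primitive}
\int_{-\infty}^z\gamma_{z'}(a)\,dz'\leq\kappa_z(a).
\end{equation}
At a reset $s<t_b$, $\kappa_0(X_s)$ is the conditional probability that $t_b$
falls in the next flight. These events are disjoint, so
\begin{equation}\label{hazard}
E_{y,w}N_0(t_b)\leq1.
\end{equation}
Define the capped density
\[
q(a)=E_a\int_0^{t_1}\one_{\{X_s'\in B,\ N_0(s)\leq K\}}\,ds.
\]
By \eqref{reset}, for every $\varphi\geq0$,
\begin{equation}\label{q}
\int\sigma q\varphi\,da
=\int_{B\times\R}E_y\sum_{s\in\res\cap(0,t_1)}\one_{\{N_0(s)\leq K\}}\varphi(X_s)\,dy.
\end{equation}

\step{2}{$L^2$ estimate.}
We claim that
\begin{equation}\label{L2}
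\E\int\sigma\gamma_0q^2\,da\leq6Kt_1|B|.
\end{equation}
Take $\varphi=\gamma_0q$ in \eqref{q}. By the Markov property at the reset $s$,
the factor $q(X_s)$ is at most the conditional mean of the length of the set of
$t\in(s,s+t_1)$ for which the hazard accumulated on $(s,t)$ is at most $K$. If
also $N_0(s)\leq K$, then $N_0(t)\leq2K+1\leq3K$ for such $t$. Therefore
\[
\int\sigma\gamma_0q^2\,da\leq\int_0^{2t_1}\!\int_{B\times\R}E_yJ_0(t)\,dy\,dt,
\qquad
J_z(t)=\one_{\{N_z(t)\leq3K\}}\sum_{s\in\res\cap(0,t)}\gamma_z(X_s).
\]
Since $\psi(y+ze_d)=\psi(y)+z$, stationarity gives
$\E E_{(y',y_d)}J_0(t)=\E E_{(y',0)}J_{-y_d}(t)$. Thus
\[
\E\int\sigma\gamma_0q^2\,da
\leq\int_0^{2t_1}\!\int_B\E E_{(y',0)}\Big[\int_\R J_z(t)\,dz\Big]dy'\,dt.
\]
Now fix the medium and the path. The function $z\mapsto N_z(t)$ is
nondecreasing, so the set $\{z:N_z(t)\leq3K\}$ is an interval starting at
$-\infty$. For each $z$ in it, \eqref{primitive} gives
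$\int_{-\infty}^zJ_{z'}(t)\,dz'\leq N_z(t)\leq3K$. Hence
$\int_\R J_z(t)\,dz\leq3K$, and \eqref{L2} follows.

\step{3}{The last flight.}
Write $G_b$ for the in-flow value at the exit, and set
\[
\beta=\int_B\int G(y',\cdot)\,\tilde\ell\,dm\,dy',\qquad
\tilde\ell(w,\omega)=\ell_*(w,\omega)+\ell_*(-w,\omega).
\]
We have
\begin{equation}\label{last}
\E\int_DE_y[G_b;\,t_b\leq t_*]\,dy\leq(1+M)\beta,\qquad
\E\int_D\sigma(a)E_a[t_*G_b;\,t_b\leq t_*]\,da\leq(1+M)\beta.
\end{equation}
Both bounds follow from \eqref{exit} and $dS\leq(1+M)\,dy'$. For the first,
take $F=G_b\one_{\{\text{no reset}\}}$. For the second, multiply this $F$ by
$\sigma(X_0)(t_b+\ell_*(Z_{t_b}))$, and use
\[
E_{y,-w}\int_0^{t_*}\sigma(X_s)\big(s+\ell_*(y,w)\big)\,ds=\ell_*(y,-w)+\ell_*(y,w).
\]

\step{4}{Conclusion.}
Insert \eqref{representation} in the left side of \eqref{remainder estimate}.
Paths with $t_b>t_1$ contribute at most $\vartheta(\Theta)$. Paths with
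$N_0(t_b)>K$ contribute at most $1/K$, by \eqref{hazard}. Paths that exit
before their first reset contribute at most $(1+M)\beta/|B|$, by \eqref{last}.

Every other path has a last reset $s<t_b\leq t_1$, and $N_0(s)\leq K$. For
$a\in D$, the events $\{t_b\leq t_*\}$ and $\{\underline\psi\leq0\}$ coincide.
So by \eqref{q}, Cauchy's inequality, \eqref{L2} and \eqref{last}, these paths
contribute at most
\begin{align*}
\frac1{L|B|}\E\int_D\sigma q\,E_a[G_b;t_b\leq t_*]\,da
&\leq\frac1{L|B|}\Big(\E\int\sigma\gamma_0q^2\Big)^{\frac12}
\Big((1+M)\,\E\int_D\sigma E_a[t_*G_b;t_b\leq t_*]\Big)^{\frac12}\\
&\leq(1+M)\big(6K\Theta\beta/|B|\big)^{\frac12}.
\end{align*}
None of the four bounds depends on $L$. If $\delta$ denotes the argument of
$\varpi$ in \eqref{remainder estimate}, then
\[
\frac{\beta}{|B|}\leq\inf_{R>0}\Big(R\delta+\int_{\{\tilde\ell>R\}}\tilde\ell\,dm\Big),
\]
which tends to zero with $\delta$ by \eqref{moments}. We take for
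$\varpi(\delta)$ the infimum of the resulting bound over $K$ and $\Theta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Milne Problem in a Random Medium}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix an ergodic $n$. For $z\geq0$, let $t(z)=\inf\{t:X_t\cdot n\geq z\}$ and
\[
T_zh(w,\omega)=E_{0,w}h(Z_{t(z)}).
\]
These Markov operators form a semigroup, and the solution of \eqref{Milne} is
\begin{equation}\label{T}
f(y,w,\omega)=(T_{-y\cdot n}h)(w,\tau_y\omega).
\end{equation}
Apply Theorem \ref{remainder} to the half-space with $G=h\one_B$, and let $B$
increase to $\R^{d-1}$. By Lemma \ref{local} the effect of the truncation
disappears, and we get
\begin{equation}\label{UI}
\frac1L\int_0^L\nm{T_zh}_1\,dz\leq\varpi(\nm{h}_1)\qquad(|h|\leq1,\ L\geq1).
\end{equation}

\subsection{Smoothing of the Data}

Seen from a large depth, any datum can be replaced by a slowly varying one.

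\begin{lemma}\label{smoothing}
Let $|h|\leq1$, $f^z(x,w)=f(zx,w)$, and $F_r^z=\theta_r*\bar f^z$.
\begin{enumerate}
\item[(a)] For $0<r\leq1/2$, we have
$\E\int_\s|f^z(-n,w)-F_r^z(-n)|\,dw\to0$ as $z\to\infty$.
\item[(b)] For $0<\delta<1/2$ there are functions $h_z(\omega)$ with
$|h_z|\leq1$, such that $|h_z\circ\tau_y-h_z|\leq C|y|/(\delta z)$ for
$y\perp n$, and
\[
\limsup_{z\to\infty}\nm{T_zh-T_zh_z}_1\leq C\delta,\qquad
\lim_{z\to\infty}\Big(\int T_zh_z\,dm-\E h_z\Big)=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{compact} applies to $f^z$, with $\e=1/z$.

(a) By \eqref{T}, the functions $\alpha_1=\E|w\cdot\nabla f^z|$ and
$\alpha_2=\E|f^z-F_r^z|$ depend only on $w$ and on the depth $-x\cdot n$. Let
$I=(3/4,5/4)$, $0<s<1/4$ and $|w\cdot n|\geq\sqrt s$. Compare the values at
$-n$ and at $-n+tw$, and average over $0<t<s$. This gives
\[
\E|f^z(-n,w)-F_r^z(-n)|\leq s^{1/4}\nm{\alpha_1(\cdot,w)}_{L^2(I)}
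+s^{-3/2}\nm{\alpha_2(\cdot,w)}_{L^1(I)}+Cs/r.
\]
The remaining directions have measure $O(\sqrt s)$. Integrate in $w$, use Lemma
\ref{compact}(a) and (c), and let $z\to\infty$ and then $s\to0$.

(b) Put $r=\delta/2$ and $h_z=F_r^z(-\delta n)$. For $x\perp n$ we have
$h_z\circ\tau_{zx}=F_r^z(x-\delta n)$, which gives the Lipschitz bound. Let
$\Pi$ be the harmonic measure of the half-space seen from $-n$. The exit point
is almost surely a continuous functional of the Brownian path. So Lemma
\ref{IP} gives, in $L^1(m)$,
\[
T_zh_z(w,\tau_{-zn}\omega)-\int F_r^z(x-\delta n)\,\Pi(dx)\to0.
\]
The integral has mean $\E h_z$, which proves the second limit. Next, the
functional
\[
F\mapsto\Big|\int(\theta_r*F)(x-\delta n)\,\Pi(dx)-(\theta_r*F)(-n)\Big|
\]
is weak-$*$ continuous. For harmonic $F$ with $|F|\leq1$, it equals
$|F(-n-\delta n)-F(-n)|\leq C\delta$. The first limit now follows from Lemma
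\ref{compact}(b) and part (a).
\end{proof}

\subsection{End State}

\begin{proof}[Proof of Theorem \ref{main 1}]
\step{1}{Limits of exit laws.}
Let $0\leq\chi_z(w,\omega)\leq1$ be jointly measurable weights. For integers
$0\leq j<L$, define measures on $\s\times\Xi$ by
\[
\mu_j^L(h)=\frac1L\int_j^L\!\int\chi_z\,T_{z-j}h\,dm\,dz.
\]
By \eqref{UI}, their densities with respect to $m$ are uniformly integrable.
By the Dunford--Pettis theorem, every sequence $L\to\infty$ has a subsequence
along which $\mu_j^L\to\mu_j$ weakly in $L^1(m)$ for all $j$. For $|h|\leq1$ we
have $|\mu_j^L(T_jh)-\mu_0^L(h)|\leq j/L$. Hence
\begin{equation}\label{entrance}
\mu_0(h)=\mu_j(T_jh),\qquad|\mu_j(h)|\leq\varpi(\nm{h}_1)\qquad\text{for all }j.
\end{equation}

\step{2}{The limit does not depend on the weights.}
Let $|h|\leq1$, and take $h_j$ from Lemma \ref{smoothing}(b). By
\eqref{entrance},
\[
\limsup_{j\to\infty}|\mu_0(h)-\mu_0(h_j)|
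=\limsup_{j\to\infty}|\mu_j(T_jh-T_jh_j)|\leq2\varpi(C\delta).
\]
Let $\rho\in L^1(\PP)$ be the density of the $\omega$-marginal of $\mu_0$, and
let $\rho_R$ be the average of $\rho\circ\tau_y$ over $\{y\perp n,\ |y|<R\}$.
For fixed $R$, the Lipschitz bound on $h_j$ gives
$\mu_0(h_j)=\E[h_j\rho_R]+o(1)$. Since $n$ is ergodic, $\rho_R\to\mu_0(1)$ in
$L^1(\PP)$ as $R\to\infty$. Thus $\mu_0(h_j)-\mu_0(1)\E h_j\to0$. Lemma
\ref{smoothing}(b) also gives $\limsup_j|\E h_j-\int T_jh\,dm|\leq C\delta$. As
$\delta$ is arbitrary,
\begin{equation}\label{identify}
\mu_0(h)=\lim_{j\to\infty}\mu_0(1)\int T_jh\,dm.
\end{equation}
First take $\chi_z=1$, so that $\mu_0(1)=1$, and define $W_n$ as the density of
$\mu_0$. Then
\begin{equation}\label{end state}
\br{h}_n=\lim_{j\to\infty}\int T_jh\,dm.
\end{equation}
In particular $W_n=0$ for $w\cdot n\geq0$. For general weights and
subsequences, \eqref{identify} now reads $\mu_0(h)=\mu_0(1)\br{h}_n$.

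\step{3}{Strong convergence.}
We may assume $\br{h}_n=0$ and $|h|\leq1$. Choose $\chi_z=\one_{\{T_zh>0\}}$,
and then $\chi_z=\one_{\{T_zh<0\}}$. Step 2 gives
$L^{-1}\int_0^L\nm{T_zh}_1\,dz\to0$. Therefore
\[
\E|F_{1/2}^z(-n)|\leq\frac Cz\int_{z/2}^{3z/2}\nm{T_{z'}h}_1\,dz'\to0,
\]
and Lemma \ref{smoothing}(a) yields $\nm{T_zh}_1\to0$. By \eqref{T}, this is
the assertion.
\end{proof}

The semigroup property now gives $\br{T_zh}_n=\br{h}_n$. In other words, if
$Z_0$ has law $W_nm$, then so does $Z_{t(z)}$.

\subsection{Hopf--Bronstein Relation}\label{HB section}

\begin{proof}[Proof of Theorem \ref{main 3}]
Put $\phi=\int_\s W_n|w\cdot n|^{-1}dw$, $a=n\cdot An$, and
$\nm{F}_\sigma^2=\E[\sigma F^2]$. Let $H_t=X_t\cdot n$. Let $\mathbf e$ be an
independent exponential time of rate $\lambda$, and set
$H^*=\max_{[0,\mathbf e]}H$. Suppose that the law of $Z_0$ is absolutely
continuous with respect to $m$. By Lemma \ref{IP}, as $\lambda\to0$,
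$\sqrt\lambda H^*$ converges in law to an exponential variable of mean
$\sqrt a$, and the probability that $H^*=H_{\mathbf e}$ tends to zero.

Call $s>0$ a \emph{record time} if $H_s>H_{s'}$ for all $s'<s$. The record
times are the times $t(z)$, $z>0$, and on them $dz=|V\cdot n|\,ds$. Thus, for
predictable $\Psi\geq0$,
\begin{equation}\label{record}
E_{0,w}\sum_{s\in\res,\ s\text{ record}}\Psi_s
=E_{0,w}\int_0^\infty\Psi_{t(z)}\frac{\sigma(X_{t(z)})}{|V_{t(z)}\cdot n|}\,dz.
\end{equation}

\step{1}{A square root law.}
Let $p_\lambda(\omega)=P_0(H<0\text{ on }(0,\mathbf e])$. For $F(\omega)\geq0$,
the stationary form of \eqref{reset} gives
\begin{equation}\label{ladder}
\bE\sum_{s\in\res,\ s\text{ record}}e^{-\lambda s}F(\tau_{X_s}\omega)
=\lambda^{-1}\E[\sigma Fp_\lambda].
\end{equation}
For $F=p_\lambda$, the left side is the probability that $H$ has a strict
global maximum on $[0,\mathbf e]$ at a reset. Hence
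$\nm{p_\lambda}_\sigma\leq\sqrt\lambda$.

\step{2}{Lower bound.}
Start with $Z_0$ of law $W_nm$, so that $H$ increases initially. The maximum of
$H$ on $[0,\mathbf e]$ is almost surely attained only once, either at a reset
or at $\mathbf e$. By \eqref{record} and the invariance of $W_nm$, the
probability that it is attained at a reset and is at most $\alpha/\sqrt\lambda$
does not exceed
\[
\alpha\lambda^{-1/2}\,\E[\sigma\phi p_\lambda]\leq\alpha\nm{\phi}_\sigma.
\]
Letting $\lambda\to0$ gives $1-e^{-\alpha/\sqrt a}\leq\alpha\nm{\phi}_\sigma$.
Letting $\alpha\to0$ gives $\nm{\phi}_\sigma\geq a^{-1/2}$.

\step{3}{Upper bound.}
Let $F\geq0$ be bounded, and put $h=\min(\sigma F/|w\cdot n|,N)$. Fix
$\alpha,r>0$, and note that
$\int_0^\infty(e^{-\lambda t(z)}-e^{-\lambda t(z+r)})\,dz\leq r$. By Step 1,
\eqref{record} and the Markov property,
\begin{align*}
\nm{F}_\sigma
&\geq\sqrt\lambda\,\bE\int_0^\infty e^{-\lambda t(z+r)}h(Z_{t(z+r)})\,dz
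\geq\sqrt\lambda\,\bE\int_0^{\alpha/\sqrt\lambda}e^{-\lambda t(z)}\,T_rh(Z_{t(z)})\,dz
-\sqrt\lambda Nr\\
&\geq\br{h}_n\,\bE\min(\sqrt\lambda H^*,\alpha)
-\sqrt\lambda\int_0^{\alpha/\sqrt\lambda}\!\!\int T_z\big|T_rh-\br{h}_n\big|\,dm\,dz
-\sqrt\lambda Nr.
\end{align*}
By Theorem \ref{main 1}, the middle term tends to
$\alpha\br{|T_rh-\br{h}_n|}_n$ as $\lambda\to0$, and this tends to zero as
$r\to\infty$. Letting $N\to\infty$, we obtain
\begin{equation}\label{upper}
\nm{F}_\sigma\geq\E[\sigma F\phi]\ \liminf_{\lambda\to0}\bE\min(\sqrt\lambda H^*,\alpha).
\end{equation}
The last factor tends to $\sqrt a$ as $\alpha\to\infty$. With $F=\min(\phi,R)$
we get $\nm{F}_\sigma\leq a^{-1/2}$, and $R\to\infty$ gives
$\nm{\phi}_\sigma\leq a^{-1/2}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Diffusive Limit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

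We recall a classical fact \cite{HW,Da}. In a bounded Lipschitz domain, every
bounded harmonic function has nontangential limits almost everywhere with
respect to surface measure, and taking these limits is a bijection onto
$L^\infty(\partial\Omega)$. The function $g^*$ is measurable by
\eqref{end state}, so $U$ is well defined.

\begin{proof}[Proof of Theorem \ref{main 2}]
Assume $|g|\leq1$. Fix a chart, and regard $g$ and $g^*$ as functions of $x'$.

\step{1}{Localization.}
Let $v^\e$ be the solution in $D=\{x_d>\Phi(x')\}$ with in-flow $g\one_B$. For
each $x'\in B$, the problems for $u^\e$ and $v^\e$ coincide near $[x',0]$.
Lemma \ref{local} with $L=t/\e$ and dominated convergence give
\begin{equation}\label{uv}
\lim_{t\to0}\ \sup_{\e\leq t}\nm{u^\e-v^\e}_{(t)}=0.
\end{equation}
Let $T^n$ be the semigroup for the direction $n=n(x_0)$. By \eqref{T},
\begin{equation}\label{layer}
(g^*+\ub)([x',\e z],w,\omega)=\big(T^n_{z|n_d|}g(x')\big)(w,\tau_{[x',\e z]/\e}\omega).
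\end{equation}
Thus $\nm{\ub}_{(t)}$ depends only on $t/\e$, and Theorem \ref{main 1} gives
\begin{equation}\label{decay}
\nm{\ub}_{(t)}\to0\qquad\text{as }t/\e\to\infty.
\end{equation}

\step{2}{The Knudsen scale.}
We claim that for each fixed $L\geq1$,
\begin{equation}\label{Knudsen}
\lim_{\e\to0}\nm{v^\e-g^*-\ub}_{(\e L)}=0.
\end{equation}
Cut off $g$ near $\partial B$, and mollify it in $x'$ and along the action
$\tau$. This gives data $g_j$ supported in $B$, with $|g_j|\leq1$, for which
$(x',y)\mapsto g_j(x',w,\tau_y\omega)$ is continuous. We may arrange that
$\nm{g_j(x')-g(x')}_1\to0$ for almost every $x'\in B$.

Replacing $g$ by $g_j$ changes $v^\e$ and $g^*+\ub$ by amounts that tend to
zero in $\nm{\cdot}_{(\e L)}$, uniformly in $\e$. For $v^\e$, this is Theorem
\ref{remainder} in $D/\e$. For $g^*+\ub$, it follows from \eqref{layer} and the
absolute continuity of exit laws. So we may assume that $g$ itself has this
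continuity.

Fix $z>0$ and a point $x'\in B$ where $\Phi$ is differentiable, and shift the
medium by $x_0/\e$. The values of $v^\e$ and $g^*+\ub$ at $[x',\e z]$ are then
given by \eqref{representation} for the same process, started at $ze_d$. It is
stopped on leaving $(D-x_0)/\e$ in one case, and the tangent half-space in the
other. The rescaled graphs converge locally uniformly to the tangent plane.
Almost surely, the path first meets this plane transversally and between two
jumps. Hence the exit points converge and the exit velocities eventually agree.
Dominated convergence gives \eqref{Knudsen}.

\step{3}{The intermediate scales.}
We claim that
\begin{equation}\label{intermediate}
\nm{v^\e-g^*}_{(t)}\to0\qquad\text{as }t\to0\text{ and }t/\e\to\infty.
\end{equation}
Let $\delta>0$. By \eqref{decay} and \eqref{Knudsen}, there is an $L$ such that
$\nm{v^\e-g^*}_{(\e L)}<\delta$ for small $\e$. Choose $\chi\in C_c(B)$ with
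$|\chi|\leq1$ and $\nm{\chi-g^*}_{L^1(B)}<\delta$. Then there is a
deterministic $z=z(\e)\in(0,L)$ with
\[
\int_B\E\int_\s|v^\e([x',\e z],w)-\chi(x')|\,dw\,dx'<2\delta.
\]
In the translated domain $D+\e ze_d$, write $v^\e=v_1+v_2+v_3$, where the three
terms have in-flow data $\chi$, $v^\e\one_{B^c}$ and $(v^\e-\chi)\one_B$. The
strip of width $\e z$ that we have removed contributes $O(\e L/t)$ to the norm.
By Lemma \ref{local}, the contributions of $v_1-\chi$ and $v_2$ tend to zero
with $t$. By Theorem \ref{remainder}, that of $v_3$ is at most
$2|B|\varpi(\delta/|B|)$, however large $t/\e$ is. So the upper limit in
\eqref{intermediate} is at most $\delta+2|B|\varpi(\delta/|B|)$, and we let
$\delta\to0$.

\step{4}{Proof of \eqref{limit 1}.}
Let $F$ be a limit in law of $\bar u^\e$. It is harmonic by Lemma
\ref{compact}(b). By weak-$*$ lower semicontinuity, \eqref{uv} and
\eqref{intermediate},
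\[
\limsup_{t\to0}\nm{F-g^*}_{(t)}
\leq\limsup_{t\to0}\limsup_{\e\to0}\nm{u^\e-g^*}_{(t)}=0.
\]
Finitely many charts cover $\partial\Omega$. Hence, almost surely, the
nontangential limit of $F$ is $g^*$, and $F=U$. It follows that
$\theta_r*\bar u^\e\to U$ in the mean on compact subsets, for small $r$. Lemma
\ref{compact}(c) and the bound $|u^\e|\leq1$ give \eqref{limit 1}.

\step{5}{Proof of \eqref{limit 2}.}
Take $\e\to0$ and $t=t(\e)\in[\e,t_0]$. After passing to a subsequence, there
are three cases. If $t$ is bounded below, use \eqref{limit 1} and
\eqref{decay}. Otherwise $t\to0$, so that $\nm{U-g^*}_{(t)}\to0$ and \eqref{uv}
applies. Then use \eqref{Knudsen} if $t/\e$ is bounded, and
\eqref{intermediate} with \eqref{decay} if $t/\e\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main 4}]
\step{1}{A layered medium.}
Let $\Xi=\R/2\mathbb Z$ and $\tau_y\omega=\omega+y_1$. Let $\sigma=1$ on
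$[0,1)$ and $\sigma=\eta\in(0,1)$ on $[1,2)$. Every $n\neq\pm e_1$ is ergodic.
The signs of $V_2$ in successive flights are symmetric, independent of each
other, and independent of the motion in $y_1$. So $A$ is diagonal, and
\eqref{variational} and \eqref{reset} give
\[
A_{11}\leq\int w_1^2\ell\,dm,\qquad A_{22}=\int w_2^2\ell\,dm.
\]
We have $\ell\leq C/|w_1|$ uniformly in $\eta$. As $\eta\downarrow0$, $\ell$
increases to at least $\operatorname{dist}(\omega,[0,1))/|w_1|$. Hence
$A_{11}\leq C$ and $A_{22}\to\infty$.

\step{2}{Concentration of $W_n$.}
Fix $c>0$ and start with $Z_0$ of law $W_nm$. If the initial velocity has
$|w_1|\geq c$, then with probability at least $e^{-2/c}$ there is no collision
before time $2/c$. In that case all times up to $2/c$ are record times, the
level reached is at most $2/c$, and $\int_0^{2/c}\sigma(X_s)\,ds\geq1$. On the
other hand, by the invariance of $W_nm$, the mean integral of $\sigma$ over the
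record times below level $2/c$ is $(2/c)\E[\sigma\phi]$. Therefore
\begin{equation}\label{beam}
e^{-2/c}\br{\one_{\{|w_1|\geq c\}}}_n\leq\frac2c\,\E[\sigma\phi].
\end{equation}
By Theorem \ref{main 3} and $\sigma\leq1$, we have
$\E[\sigma\phi]\leq(n_2^2A_{22})^{-1/2}$.

\step{3}{Choice of the datum.}
Take a smooth $0\leq g\leq1$ with $g=1$ for $|w_1|\leq c$ and $g=0$ for
$|w_1|\geq2c$. The weights of the homogeneous Milne problem are rotations of a
single integrable function. So $U^{\rm cl}\leq\delta$ if $c$ is small, whatever
$\eta$ is.

Now let $\eta\to0$. By Step 2, $g^*\to1$ uniformly where $|n_2|$ is bounded
below. Let $x\in\Omega$ with $|x_1|\neq R_-$. Since $A_{11}/A_{22}\to0$, the
harmonic measure seen from $x$ concentrates at the two ends of the maximal
vertical segment of $\Omega$ through $x$. There $n_2\neq0$, so $U(x)\to1$. It
remains to take $\eta$ small.
\end{proof}

\begin{remark}\label{sharp}
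Take $\eta=0$ in this example. Then $\int\ell^p\,dm<\infty$ for all $p<1$, but
the conclusion of Theorem \ref{main 1} fails for the ergodic direction $n=e_2$.
Suppose that it held. Uniqueness would force $t(z)<\infty$, and the proofs of
\eqref{upper} and \eqref{beam} would apply unchanged. Given $\mathbf e$ and the
motion in $y_1$, we have $H_{\mathbf e}=\sum\pm b_j$ with independent symmetric
signs. Since $\bE_\sigma t_*<\infty$ and $\bE_\sigma(\xi_1\cdot e_2)^2=\infty$,
the ergodic theorem gives $\lambda\sum b_j^2\to\infty$ in probability. By the
Paley--Zygmund inequality, the last factor in \eqref{upper} is then at least
$c_0\alpha$, with an absolute constant $c_0>0$. Letting $\alpha\to\infty$ gives
$\E[\sigma\phi]=0$. By \eqref{beam} this forces $W_n=0$, a contradiction.
\end{remark}

\end{document}
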